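\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nec}{\operatorname{ne}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\shp}[3]{\begin{tikzpicture}[scale=.4]
\foreach \a/\b in {#3}{\fill[black!70] (\b-1,\a-1) rectangle (\b,\a);}
\draw (0,0) grid (#2,#1);\end{tikzpicture}}

\begin{document}
\title{Maximal increasing sequences in fillings of\\ rearranged Ferrers diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rubey showed that reordering the rows of a moon polyomino does not change the distribution of the size of the largest northeast chain in its 01-fillings, provided the result is again a moon polyomino. Poznanovi\'c and Yan extended this bijectively to polyominoes with one exceptional row. In this paper we find the exact range of the invariance. Among all shapes obtained by permuting the rows and columns of a Ferrers diagram, the diagram itself has the fewest fillings with no northeast chain of size $k$. For each $k$ we characterize by forbidden subshapes the shapes that attain this minimum; nine forbidden subshapes characterize those that attain it for all $k$. We construct bijections between the fillings of all these shapes. One of them preserves arbitrary row and column sums of $\mathbb N$-fillings, which answers a question of Poznanovi\'c and Yan. Our inequality also proves the skew shape conjecture stated by Jel\'inek and Karpilovskij.
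\end{abstract}

\section{Introduction}

Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} proved that the sizes of the largest crossing and the largest nesting are symmetrically distributed over matchings and set partitions. Krattenthaler~\cite{Kra} recast their theorem in terms of chains in fillings of Ferrers diagrams. A second symmetry was found by Jonsson~\cite{Jon}: the number of maximal 01-fillings of a stack polyomino with no northeast chain of size $k$ is unaffected by the order of the columns. Jonsson and Welker~\cite{JW} extended this to any fixed number of 1's, and Rubey~\cite{Rub} extended it to moon polyominoes.

Poznanovi\'c and Yan~\cite{PY} gave a bijective proof of Rubey's theorem and carried it beyond convex shapes. Their almost-moon polyominoes may have one exceptional row, that is, one row with longer rows on both sides. For an interchange of adjacent rows they constructed a bijection on 01-fillings that preserves the column sums and the size of the largest northeast chain. A second bijection also preserves the row sums, when these are at most $1$. They asked whether the same can be done when the column sums are at most $1$, and showed that two exceptional rows can destroy the invariance. For chains of size $2$ it is known that the rows may be put in any order~\cite{PYY,PhY}. Later work treats northeast and southeast chains jointly in stack and moon polyominoes~\cite{GP,BS}, and compares the two kinds of chains in skew shapes~\cite{JK}. As far as we know, the invariance for chains of all sizes has not been established beyond almost-moon polyominoes and their transposes.

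Our aim is to decide, for every $k$ and every reordering of the rows and columns of a Ferrers diagram, whether the invariance holds. The answer is a list of forbidden subshapes. It allows any number of exceptional rows, as well as shapes that are convex in neither direction. For instance, $m$ justified rows of distinct lengths, all at least $3$, have exactly $(3+\sqrt3)^{m-2}+(3-\sqrt3)^{m-2}$ orders in which the invariance holds for all $k$. At most $m^22^{m-2}$ of these are almost-moon. Whenever the invariance holds we give bijections, and whenever it fails the shape has strictly more chain-free fillings than the Ferrers diagram.

The main tool is the ideal generated by the $k\times k$ minors that fit in the shape. Counting fillings through initial ideals goes back to~\cite{JW}, and was recently used by Khoroshkin~\cite{Kho} to compare increasing and decreasing chains in Ferrers diagrams. Other borrowed ideas are credited where they occur.

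Section~\ref{S:main} fixes the notation and states the results. Section~\ref{S:ideals} proves the inequalities, and Section~\ref{S:swap} constructs the bijections for an interchange of adjacent rows. The classification is proved in Section~\ref{S:class}, and the bijections are extended to arbitrary reorderings in Section~\ref{S:connect}. Section~\ref{S:remarks} contains examples and open questions.

\section{Notation and main results}\label{S:main}

A \emph{shape} is a subset $\M$ of $R\times C$, where $R$ and $C$ are finite sets of positive real numbers. We identify shapes that differ by an order-preserving relabelling, and write $[m]=\{1,\dots,m\}$. The cell $(i,j)$ lies in row $i$ and column $j$. Rows are numbered upwards and columns from left to right. We regard row $i$ as the set $\{j:(i,j)\in\M\}$. It is \emph{full} if it equals $C$, and \emph{convex} if it consists of consecutive elements of $C$. The same words are used for columns. A \emph{subshape} is obtained by deleting rows and columns, and a \emph{rearrangement} by permuting rows and columns.

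A shape is \emph{intersection-free} if its rows, or equivalently its columns, are totally ordered by inclusion. Sorting the rows and columns of such a shape by decreasing length gives a \emph{Ferrers diagram}, justified at the bottom and on the left. A \emph{layer polyomino} is an intersection-free shape with convex rows. It is \emph{almost-moon} if it has at most one exceptional row, and \emph{moon} if it has none.

A \emph{$k$-diagonal} of $\M$ is a set of cells $\{(i_1,j_1),\dots,(i_k,j_k)\}$ with $i_1<\dots<i_k$ and $j_1<\dots<j_k$ such that all $k^2$ cells $(i_u,j_v)$ belong to $\M$. An \emph{$\mathbb N$-filling} $M$ assigns a nonnegative integer to each cell, and a \emph{$k$-chain} of $M$ is a $k$-diagonal with nonzero entries. As in~\cite{PY}, $\nec(M)$ is the largest size of a chain. We call $M$ \emph{$k$-free} if $\nec(M)<k$, and assume $k\ge2$ unless stated otherwise. Let
\begin{align*}
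a_k(\M;\br,\bc)&=\#\{\text{$k$-free $\mathbb N$-fillings with row sums $\br$ and column sums $\bc$}\},\\
b_k(\M;\bc)&=\#\{\text{$k$-free 01-fillings with column sums $\bc$}\},
\end{align*}
and $b_k(\M)=\sum_\bc b_k(\M;\bc)$. When a shape is rearranged, the prescribed sums always travel with their rows and columns.

Let $A=\mathbb C[x_{ij}:(i,j)\in\M]$. A filling $M$, or a set of cells, corresponds to a monomial $x^M$. For a $k$-diagonal $P$, let $\Delta_P$ be the minor of $(x_{ij})$ with diagonal term $x^P$, and let $I_k(\M)$ be the ideal generated by these minors. We call $\M$ \emph{$k$-tight} if the monomials of its $k$-free fillings are linearly independent modulo $I_k(\M)$. Equivalently, the $\Delta_P$ form a Gr\"obner basis with leading terms $x^P$.

\begin{defi}\label{obs}
A \emph{$k$-obstruction} is one of the following shapes, or its image under transposition, a half-turn, or both:
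\begin{enumerate}
\item[\rm(O1)] $[k+1]\times[k+1]$ without $(s,t)$, where $2\le s,t\le k$;
\item[\rm(O2)] $[k+2]\times[k+1]$ without $(s,1),(s',1)$, where $3\le s<s'\le k+1$;
\item[\rm(O3)] $[k+2]\times[k+2]$ without $(s,1),(k+2,1),(k+2,t)$, where $3\le s,t\le k$;
\item[\rm(O4)] $[k+2]\times[k+2]$ without $(s,1),(1,1),(1,t)$, where $4\le s,t\le k+1$.
\end{enumerate}
\end{defi}

\begin{figure}[ht]
\centering
\shp{3}{3}{2/2}\qquad\quad
\shp{5}{4}{3/1,4/1}\qquad\quad
\shp{5}{5}{3/1,5/1,5/3}\qquad\quad
\shp{5}{5}{4/1,1/1,1/4}
\caption{Type (O1) for $k=2$ and types (O2), (O3), (O4) for $k=3$. Dark cells are missing. With their images under transposition and the half-turn, these are $1+4+2+2=9$ shapes.}
\label{fig:nine}
\end{figure}

Here is a description that covers all orientations. A $k$-obstruction has exactly $k$ full rows and $k$ full columns. Call any other row \emph{inner} if it lies between two full rows and \emph{outer} if not, and likewise for columns. In (O1) the missing cell is where the inner row meets the inner column. Type (O2) has two inner rows and an outer column, or the transpose. Types (O3) and (O4) have one row and one column of each kind. In (O2)--(O4) the missing cells are those where an outer row or column crosses a non-full one, and the inequalities say the following.
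\begin{itemize}
\item[$(\ast)$] If there is an outer column on the left (right), each inner row has at least two full rows below (above) it. If there is an outer row at the bottom (top), each inner column has at least two full columns to its left (right).
\end{itemize}

Our first main result is the classification.

\begin{thm}\label{thm:main}
Let $\M$ be an intersection-free shape and $\F$ its Ferrers rearrangement. Then for all $k$, $\br$ and $\bc$,
\[
a_k(\M;\br,\bc)\ge a_k(\F;\br,\bc)\qquad\text{and}\qquad b_k(\M;\bc)\ge b_k(\F;\bc).
\]
For each $k$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item no subshape of $\M$ is a $k$-obstruction;
\item $a_k(\M;\br,\bc)=a_k(\F;\br,\bc)$ for all $\br,\bc$;
\item $b_k(\M;\bc)=b_k(\F;\bc)$ for all $\bc$;
\item $b_k(\M)=b_k(\F)$;
\item $\M$ is $k$-tight.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:nine}
\begin{enumerate}[\rm(a)]
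\item The statistic $\nec$ has the same distribution over the 01-fillings of $\M$ and of $\F$ if and only if $\M$ avoids the nine shapes of Figure~\ref{fig:nine}.
\item Every layer polyomino $\M$ is $2$-tight. For $k\ge3$, delete the rows with fewer than $k$ cells, and then consider the columns with at least $k$ cells. The polyomino is $k$-tight if and only if each such column to the left (right) of the shortest remaining row misses at most one cell between its second lowest and its highest cell (its lowest and its second highest cell). It is $k$-tight for all $k$ if and only if it is $3$-tight.
\item Almost-moon polyominoes are $k$-tight for all $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Deleting suitable full rows and columns from any obstruction leaves one of the nine shapes, of the same type. This gives (a). The only obstructions with convex rows are (O2) and its half-turn, and (b) restates their absence. Both have two exceptional rows, which gives (c).
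\end{proof}

Our second main result makes the equalities bijective.

\begin{thm}\label{thm:bij}
Let $\M$ and $\N$ be $k$-tight shapes. Assume that either
\begin{enumerate}[\rm(1)]
\item they differ by an interchange of two adjacent rows, or
\item they are intersection-free and are rearrangements of each other.
\end{enumerate}
There is an explicit bijection $\psi$ between their $k$-free $\mathbb N$-fillings that preserves all row and column sums. There is also an explicit bijection $\phi$ between their $k$-free 01-fillings that preserves the number of 1's. The map $\phi$ preserves column sums in case {\rm(1)}, and also in case {\rm(2)} if $\M$ is a layer polyomino and only rows are permuted.

If both shapes are $k$-tight for all $k$, there are bijections with the same properties between all $\mathbb N$-fillings, and between all 01-fillings, that in addition preserve $\nec$.
\end{thm}

In view of Corollary~\ref{cor:nine}(c), this contains both main theorems of~\cite{PY}. An $\mathbb N$-filling with column sums at most $1$ is a 01-filling, so it also answers the question in \cite[Section~5]{PY}.

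\begin{cor}
If two almost-moon polyominoes differ by a permutation of rows, and $\bc$ has entries in $\{0,1\}$, then for every $\br$ there is an $\nec$-preserving bijection between their 01-fillings with row sums $\br$ and column sums $\bc$.
\end{cor}

The inequalities in Theorem~\ref{thm:main} are a case of a result on arbitrary shapes.

\begin{thm}\label{thm:ineq}
Let $\M$ be a rearrangement of a $k$-tight shape $\N$. Then $a_k(\M;\br,\bc)\ge a_k(\N;\br,\bc)$ and $b_k(\M;\bc)\ge b_k(\N;\bc)$. With $\N$ in place of $\F$, conditions {\rm(ii)--(v)} of Theorem~\ref{thm:main} are equivalent.
\end{thm}

A \emph{skew shape}, as drawn in~\cite{JK}, contains the rectangle spanned by any two of its cells of which one is northwest of the other. Southeast chains are the mirror images of our chains.

\begin{cor}\label{cor:skew}
Among the $\mathbb N$-fillings of a skew shape with given row and column sums, at least as many avoid northeast chains of size $k$ as avoid southeast chains of size $k$. The same holds for 01-fillings with given column sums.
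\end{cor}

\begin{proof}
Reversing the order of the rows gives a $k$-tight shape, by Lemma~\ref{lem:basic}(c) below. Apply Theorem~\ref{thm:ineq}.
\end{proof}

The case in which all sums equal $1$ is the skew shape conjecture of~\cite{JK}. According to~\cite{JK}, it was known for $k\le2$, and it is proved there for skew shapes that avoid a certain $3\times 3$ subshape.

\section{Chain-free fillings and determinantal ideals}\label{S:ideals}

In this section we prove Theorem~\ref{thm:ineq}. Give $x_{ij}$ the \emph{weight} $ij$, and let the weight of a monomial be the sum of the weights of its factors. By the rearrangement inequality, $x^P$ is the only term of largest weight in $\Delta_P$. The minors are homogeneous for the grading of $A$ by row and column sums. Repeatedly replacing a factor $x^P$ by $x^P-\Delta_P$ lowers weights, so the $k$-free monomials span $A/I_k(\M)$. Hence $\M$ is $k$-tight exactly when they form a basis.

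For $k$-diagonals $P,Q$ put
\[
S(P,Q)=x^{Q\setminus P}\Delta_P-x^{P\setminus Q}\Delta_Q .
\]
We call the pair \emph{resolved} if $S(P,Q)$ is a linear combination of products $\mu\Delta_T$, with $\mu$ a monomial and $T$ a $k$-diagonal, all of whose terms have smaller weight than $x^{P\cup Q}$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item Subshapes, transposes and half-turns of $k$-tight shapes are $k$-tight.
\item A shape is $k$-tight if and only if every pair of $k$-diagonals is resolved.
\item A shape is $k$-tight if it contains the rectangle spanned by any two of its cells of which one is southwest of the other. In particular, Ferrers diagrams are $k$-tight.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If some row and column sums are $0$, the corresponding graded components of $A$ and $I_k(\M)$ involve only the other rows and columns. Transposition and the half-turn map diagonals to diagonals.

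(b) In a tight shape, the reduction above takes $S(P,Q)$ to a combination of $k$-free monomials that lies in $I_k(\M)$, hence to $0$. This resolves the pair. The converse is Buchberger's criterion \cite[Chapter~2]{CLO}, for a term order refining the weight.

(c) This is well known~\cite{Nar}. The $k\times k$ minors of a full generic matrix form a Gr\"obner basis for a diagonal term order~\cite{Nar,Stu}, so $R\times C$ is $k$-tight. Under the hypothesis, a $k$-free filling of $\M$ stays $k$-free in $R\times C$, and $I_k(\M)\subseteq I_k(R\times C)$.
\end{proof}

To count 01-fillings we use generic linear forms, as in Kalai's symmetric algebraic shifting and its colored version due to Babson and Novik~\cite{BN}. Grade $A$ by column sums only, and fix $\bc$. Let $\theta$ be a list containing, for each $j$ with $c_j\ge1$, exactly $c_j-1$ generic linear forms in the variables of column $j$. For a homogeneous ideal $J$, let $h_p(J)$ be the dimension of the degree $\bc$ part of the $p$th Koszul homology of $\theta$ on $A/J$. Thus $h_0(J)=\dim (A/(J,\theta))_\bc$.

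The sum $\sum_p(-1)^ph_p(J)$ depends only on the Hilbert function of $J$. Moreover,
\begin{equation}\label{eq:semi}
h_p(J)\le h_p(\operatorname{in}J)
\end{equation}
for the initial ideal with respect to any term order. Indeed, $\operatorname{in}J$ is the special fibre of a flat family whose other fibres are obtained from $J$ by rescaling the variables \cite[Theorem~15.17]{Eis}. Dimensions of homology are upper semicontinuous both in this family and in $\theta$.

\begin{lem}\label{lem:koszul}
If $J$ is generated by squarefree monomials, then $h_p(J)=0$ for $p>0$, and $h_0(J)$ is the number of squarefree monomials of degree $\bc$ outside $J$.
\end{lem}

\begin{proof}
Group the monomials outside $J$ by their supports $\sigma$, taking larger supports first. This filters $A/J$ by submodules with quotients $x^\sigma\mathbb C[x_z:z\in\sigma]$, on which the other variables act as $0$. The Koszul complex of such a quotient is a tensor product over the columns.

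Suppose $\sigma$ has $s$ cells in column $j$, and consider that factor in degree $c_j$. If $s>c_j$, it is zero. If $s=c_j$, it is $\mathbb C$, in homological degree $0$. If $s<c_j$, the $c_j-1$ forms span the $s$ variables. The homology is then an exterior algebra on $c_j-1-s$ generators of degree $1$, shifted by $s$, so it vanishes in degree $c_j$.

Thus each $\sigma$ with column sums $\bc$ contributes $1$ to $h_0$, and there is no other homology in degree $\bc$. The long exact sequences of the filtration finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Identify the cells of $\M$ and $\N$ through the rearrangement. The minors agree up to sign, so $I=I_k(\M)=I_k(\N)$. The $k$-free monomials of $\M$ span $A/I$, and those of $\N$ form a basis. This gives the first inequality and the equivalence of (ii) and (v).

Let $J_\M$ and $J_\N$ be the ideals generated by the $x^P$ of the two shapes. Since $J_\N$ is an initial ideal of $I$, \eqref{eq:semi} and Lemma~\ref{lem:koszul} give $h_p(I)=0$ for $p>0$. Comparing alternating sums, we get $h_0(I)=b_k(\N;\bc)$. For a term order refining the weight of $\M$ we have $J_\M\subseteq\operatorname{in}I$. Therefore
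\[
b_k(\N;\bc)=h_0(I)\le h_0(\operatorname{in}I)\le h_0(J_\M)=b_k(\M;\bc).
\]
It follows that (iii) and (iv) are equivalent. If $\M$ is tight, the inequality holds in both directions, so (v) implies (iii).

Finally, let $f_t$ be the number of $k$-free 01-fillings with $t$ ones. There are $\sum_t f_t\binom{d-1}{t-1}$ $k$-free monomials of total degree $d\ge1$. Under (iii) this number is the same for both shapes, so the spanning set given by $\M$ is a basis. This is (v).
\end{proof}

\section{Chain-free fillings under an interchange of adjacent rows}\label{S:swap}

Let $\M$ be any shape, let $i<i'$ be adjacent rows, and let $\N$ be obtained by interchanging them. Given a $k$-free filling $M$ of $\M$, let $M^\circ$ be $M$ with zeros in these two rows.

A position in one of the two rows is \emph{open} if it is a cell of $\M$ and putting a $1$ there in $M^\circ$ creates no $k$-chain. Columns $j<j'$ are \emph{linked} if $(i,j)$ and $(i',j')$ form a $k$-diagonal together with some nonzero cells of $M^\circ$. A filling that agrees with $M^\circ$ outside the two rows is $k$-free if and only if
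\begin{equation}\label{eq:free}
\begin{gathered}
\text{its nonzero cells in the two rows are open, and}\\
\text{no linked columns $j<j'$ have both $(i,j)$ and $(i',j')$ nonzero.}
\end{gathered}
\end{equation}

Take the columns in which $M$ has a nonzero entry in row $i$ or $i'$, and join two of them if they are linked. A \emph{block} is a connected component of this graph, viewed as an array with two rows. A block is \emph{open} if all its positions are open. It is \emph{sorted} if every nonzero entry of its upper row is weakly to the left of every nonzero entry of its lower row. Given the row and column sums of a two-row array, there is exactly one sorted way to fill it.

\begin{defi}
A $k$-free filling $M$ is \emph{regular} if every block is sorted, and every block with nonzero entries in both rows is open. For regular $M$, first interchange the two rows together with their entries. Then define
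\begin{enumerate}[\rm(1)]
\item $\psi(M)$ by replacing each block with the sorted array having the same row and column sums;
\item $\phi(M)$ by exchanging the two entries in every column of every open block.
\end{enumerate}
\end{defi}

On each block, $\psi$ acts like a Bender--Knuth involution. The map $\phi$ follows the idea of~\cite{PY} that entries should stay in place unless a chain forces them to move with their row.

\begin{lem}\label{lem:maps}
The maps $\psi$ and $\phi$ are bijections from the regular fillings of $\M$ to those of $\N$. The first preserves row and column sums. The second preserves column sums and the property of being a 01-filling.
\end{lem}

\begin{proof}
The filling $M^\circ$ and the column sums of the two rows are unchanged. As the rows are adjacent, the links are the same in $\M$ and $\N$, and open positions travel with their rows. So the blocks, and the open blocks, are the same.

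A block that is not open has all its nonzero entries in one row, and both maps carry them along with that row. Both maps leave each open block sorted. By \eqref{eq:free}, the images are $k$-free, and they are regular. The same rules applied to $\N$ give the inverse maps, and the claims about sums are clear.
\end{proof}

The next lemma is the reason that these maps suffice. It is analogous to the description of the binomial edge ideals that have quadratic Gr\"obner bases~\cite{HHHKR}.

\begin{lem}\label{lem:regular}
Every $k$-free filling of a $k$-tight shape is regular.
\end{lem}

\begin{proof}
Change the weight of each $x_{i'j}$ to $ij$, and let $\delta_P$ be the sum of the terms of largest new weight in $\Delta_P$. If $P$ does not meet both rows, then $\delta_P=x^P$. If $P=P'\cup\{(i,j),(i',j')\}$, then
\[
\delta_P=x^{P'}(x_{ij}x_{i'j'}-x_{ij'}x_{i'j}).
\]
Let $J$ be generated by the $\delta_P$. For the old weight, $x^P$ leads $\delta_P$, so the $k$-free monomials span $A/J$. On the other hand, $J$ lies in the ideal of initial forms of $I_k(\M)$ for the new weight. Hence each graded component of $A/J$ is at least as large as that of $A/I_k(\M)$. By tightness, the $k$-free monomials are a basis of $A/J$.

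Fix a block of $M$. Let $M'$ be obtained by refilling this block in any way that keeps its row and column sums. We claim that $x^{M'}\equiv x^M$ modulo $J$. View the units in the lower row as tokens, and the column sums, which are positive, as capacities. Sliding a token along a link to a column with spare capacity does not change the monomial modulo $J$. A token can therefore be transferred along any path to a column with spare capacity: if the next column on the path is saturated, it first passes on one of its own tokens. Since the block is connected, the claim follows.

In particular $x^{M'}\notin J$, so all nonzero cells of $M'$ in the block are open. If the block has nonzero entries in both rows, each of its positions is nonzero in some $M'$, so the block is open. Now let $M'$ be the sorted refilling. It is $k$-free by \eqref{eq:free}, and linear independence gives $M'=M$.
\end{proof}

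Lemmas~\ref{lem:maps} and~\ref{lem:regular} prove case (1) of Theorem~\ref{thm:bij} for a fixed $k$.

The classification will be reduced to one simple family. A \emph{cross} is a shape $\X=(L\times C)\cup(R\times K)$ with nonempty $L\subseteq R$ and $K\subseteq C$. A \emph{gap} of $L$ is an element of $R\setminus L$ that lies between two elements of $L$. Gaps of $K$ are defined in the same way. The following lemma can be deduced from~\cite{PY} and Theorem~\ref{thm:ineq}. We give a direct proof, by a short version of the chain exchange argument used there.

\begin{lem}\label{lem:cross}
If $L$ and $K$ together have at most one gap, then $\X$ is $k$-tight.
\end{lem}

\begin{proof}
Suppose that $K$ has no gap, that $s\notin L$ and $l\in L$ are adjacent rows, and that $L$ has no gap other than possibly $s$. We claim that every $k$-free filling $M$ is regular for these two rows.

The claim implies the lemma. It applies both before and after the interchange, so by Lemma~\ref{lem:maps} and Theorem~\ref{thm:ineq} the interchange does not affect tightness. Transposing if necessary, assume that $K$ has no gap. Move the gap of $L$, if any, and then the rows below $L$, up past $L$ one at a time. Then treat the columns in the same way. The result is a Ferrers diagram, which is tight.

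We prove the claim. Each diagonal of $\X$ lies in $R\times K$ or in $L\times C$. For $j\in K$, let $f(j)$ be the largest size of a chain of $M^\circ$ in $R\times K$ lying below the two rows and strictly left of column $j$. Let $g(j)$ be the corresponding number for chains above the two rows and strictly right of column $j$. Define $f_L$ and $g_L$ in the same way using $L\times C$. The function $f$ is weakly increasing and $g$ is weakly decreasing. The cell $(s,j)$ is open if and only if $f(j)+g(j)\le k-2$. The cell $(l,j)$ is open if and only if, in addition, $f_L(j)+g_L(j)\le k-2$.

Blocks with one column cause no difficulty. In a larger block all columns lie in $K$ and satisfy $f(j)+g(j)\le k-2$. Columns $j<j'$ are linked exactly when $f(j)+g(j')\ge k-2$. So $f$ and $g$ are constant on the block, with sum $k-2$, and any two of its columns are linked. Hence the block is sorted, and its cells in row $s$ are open. It remains to show that its cells in row $l$ are either all open or all not open. By the half-turn symmetry, it is enough to prove
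\[
f(j)=f(j')\ \Longrightarrow\ f_L(j)=f_L(j')\qquad(j<j'\text{ in }K).
\]

Let $y_1,\dots,y_p$ be a chain attaining $f_L(j')$ and $z_1,\dots,z_q$ a chain attaining $f(j)$, both listed from the northeast end. Let $z_0$ stand for column $j$. We look for a chain of size $p$ in $L\times C$, below the two rows and left of column $j$. If $p=0$ or $y_1$ is left of column $j$, we have one. Otherwise let $t\ge1$ be largest such that, for all $u\le t$, both $y_u$ and $z_{u-1}$ exist and $y_u$ is weakly right of $z_{u-1}$.

Since $K$ has no gap, $y_1,\dots,y_t$ lie in $R\times K$. As $f(j')=q$, we get $t\le q$. Also $z_t$ is weakly above $y_t$, for otherwise $y_1,\dots,y_t,z_t,\dots,z_q$ would be a chain of size $q+1$. Since $L$ has no gap other than $s$, the cells $z_1,\dots,z_t$ then lie in $L\times C$. By the choice of $t$, the cell $y_{t+1}$, if it exists, is strictly left of $z_t$. So $z_1,\dots,z_t,y_{t+1},\dots,y_p$ is the required chain.
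\end{proof}

\section{Chain-free fillings of intersection-free shapes}\label{S:class}

By Theorem~\ref{thm:ineq} and Lemma~\ref{lem:basic}(c), all that remains of Theorem~\ref{thm:main} is the equivalence of (i) and (v). Since tightness passes to subshapes, the next lemma shows that (v) implies (i).

\begin{lem}
No $k$-obstruction is $k$-tight.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:ineq}, it suffices to find a $k$-free 01-filling with fewer zeros than any $k$-free 01-filling of the Ferrers rearrangement. In a Ferrers diagram, such a filling has at most $k-1$ ones on each line of slope $1$. So it has at least as many zeros as there are cells $(i,j)$ with $i,j\ge k$. For (O1)--(O4) these numbers are $3,4,6,6$. We list $2,3,5,5$ cells that meet every $k$-diagonal, and put zeros only there.

(O1) Take $(1,1)$ and $(k+1,k+1)$. A diagonal omits row $s$ or column $t$, say the former. It then uses rows $1$ and $k+1$. If it does not start at $(1,1)$, it ends at $(k+1,k+1)$.

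(O2) Take $(1,2),(2,2),(k+2,k+1)$. A diagonal that uses column $1$ uses rows $1,2,k+2$. If its second cell is not $(2,2)$, it ends at $(k+2,k+1)$. Any other diagonal starts in column $2$. If it starts above row $2$, it also ends at $(k+2,k+1)$.

(O3) Take $(1,2),(2,2),(1,3),(k+1,k+1),(k+1,k+2)$. A diagonal that uses column $1$ uses rows $1,2,k+1$. If its second cell is not $(2,2)$, it ends at $(k+1,k+1)$ or $(k+1,k+2)$. A diagonal that uses row $k+2$ uses columns $2,k+1,k+2$. If it starts above row $2$, it contains $(k+1,k+1)$. Any other diagonal starts in $\{1,2\}\times\{2,3\}$, and if it starts at $(2,3)$ it ends at $(k+1,k+2)$.

(O4) Take the four cells of $\{2,3\}\times\{2,3\}$, and $(k+2,k+2)$. A diagonal that uses column $1$ uses rows $2,3,k+2$. If its second cell is not $(3,2)$ or $(3,3)$, it ends at $(k+2,k+2)$. Diagonals that use row $1$ are symmetric. Any other diagonal starts in $\{2,3\}\times\{2,3\}$.
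\end{proof}

For the converse we consider two diagonals at a time. They lie in a cross, which may have many gaps. We show that all but one of the gaps can be removed by duplicating a row and a column.

\begin{lem}
An intersection-free shape $\M$ with no $k$-obstruction is $k$-tight.
\end{lem}

\begin{proof}
We show that any two $k$-diagonals $P,Q$ are resolved. Passing to a subshape, we may assume that every row and every column meets $P\cup Q$. We may also assume that some shortest row meets $Q$. Then the columns of $Q$ are full, and consequently the rows of $P$ are full.

Let $L$ be the set of full rows from the first to the last row of $P$, inclusive. Let $K$ be the set of full columns from the first to the last column of $Q$. Then $P$ and $Q$ are diagonals of the cross $\X=(L\times C)\cup(R\times K)\subseteq\M$. The gaps of $L$ and $K$ are not full. Since (O1) does not occur,
\begin{equation}\label{eq:gaps}
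(s,t)\in\M\quad\text{whenever $s$ is a gap of $L$ and $t$ is a gap of $K$.}
\end{equation}

\medskip\noindent\textbf{Step 1: trimming $L$ and $K$.}
Let $t_0$ be a shortest column and $s_0$ a shortest row. Column $t_0$ consists exactly of the full rows, and row $s_0$ consists exactly of the full columns.

If $L$ has no gap, put $L^*=L$. If $L$ has a gap $s$, then $(s,t_0)\notin\M$. So $t_0$ is not full, and by \eqref{eq:gaps} it lies to the left or to the right of all of $K$.
\begin{itemize}
\item If $t_0$ is on the left, the leftmost column of $\M$ misses $Q$, so it contains the first cell of $P$. Let $L^*$ be $L$ without its lowest row.
\item If $t_0$ is on the right, the rightmost column misses $Q$ and contains the last cell of $P$. Let $L^*$ be $L$ without its highest row.
\end{itemize}
Define $K^*$ in the same way from $K$, $Q$ and $s_0$, with rows and columns exchanged.

\medskip\noindent\textbf{Step 2: $L^*$ and $K^*$ together have at most one gap.}
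Suppose not. By symmetry we may assume that $L^*$ has a gap $s$, so $|L|\ge3$. Besides $L$ and $s$, the shape contains either a second gap of $L^*$ or, if $K^*$ has a gap, the row $s_0$ below or above $L$. It thus has at least five rows, so $k\ge3$. Choose $k$ rows of $L$ that include the extreme rows of both $L$ and $L^*$. There are only three such extreme rows.

If $L^*$ has a second gap $s'$, take the chosen rows with $s,s'$, and the columns of $Q$ with $t_0$. By $(\ast)$, these form an obstruction of type (O2). If $K^*$ has a gap $t$, choose $k$ columns of $K$ in the same way, and add the rows $s,s_0$ and the columns $t,t_0$. The cells $(s,t_0),(s_0,t_0),(s_0,t)$ are missing, while $(s,t)$ is present by \eqref{eq:gaps}. This is an obstruction of type (O3) or (O4). Both cases contradict the hypothesis.

\medskip\noindent\textbf{Step 3: an auxiliary cross.}
If $L^*=L$, put $\tilde R=R$, $\tilde L=L$ and $\tilde P=P$. Otherwise let $l$ be the row removed from $L$. Insert a new row $l'$ immediately next to $L^*$, on the same side as $l$, and put
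\[
\tilde R=R\cup\{l'\},\qquad \tilde L=L^*\cup\{l'\}.
\]
Obtain $\tilde P$ by moving the cell of $P$ in row $l$ vertically to row $l'$. Define $\tilde C,\tilde K,\tilde Q$ in the same way, inserting a new column if $K^*\neq K$.

Then $\tilde P$ and $\tilde Q$ are diagonals of the cross
\[
\tilde\X=(\tilde L\times\tilde C)\cup(\tilde R\times\tilde K).
\]
The gaps of $\tilde L$ and $\tilde K$ are those of $L^*$ and $K^*$. By Step~2 and Lemma~\ref{lem:cross}, $\tilde\X$ is tight. So
\begin{equation}\label{eq:res}
S(\tilde P,\tilde Q)=\sum_T \gamma_T\,\mu_T\Delta_T ,
\end{equation}
where the $\gamma_T$ are scalars, the $\mu_T$ are monomials, and a diagonal $T$ may be repeated. Every term on the right has the same row and column sums as $x^{\tilde P\cup\tilde Q}$, and smaller weight.

\medskip\noindent\textbf{Step 4: specializing.}
Substitute $l$ for the index $l'$ in all variables, and then replace the new column by its original in the same way. This maps the cells of $\tilde\X$ into $\X$, and maps each $\Delta_T$ to $0$ or, up to sign, to a minor of $\X$. It maps $\Delta_{\tilde P}$ and $\Delta_{\tilde Q}$ to $\Delta_P$ and $\Delta_Q$. The moved cells do not belong to $P\cap Q$, so it maps $S(\tilde P,\tilde Q)$ to $S(P,Q)$.

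It remains to compare weights. Each monomial with the row sums of $x^{\tilde P\cup\tilde Q}$ has exactly one factor $x_{l'j}$ in row $l'$. The first substitution changes its weight by $(l-l')j$. If $l<l'$, this change is largest when $j$ is the leftmost column. If $l>l'$, it is largest when $j$ is the rightmost column. By Step~1, in both cases the largest change occurs for $x^{\tilde P\cup\tilde Q}$. So the terms on the right of \eqref{eq:res} still have smaller weight than this monomial after the substitution. The same argument applies to the column substitution, because the moved cell of $Q$ lies in the lowest or highest row, as appropriate. Hence the image of \eqref{eq:res} resolves the pair $P,Q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Bijections for arbitrary rearrangements}\label{S:connect}

To finish the proof of Theorem~\ref{thm:bij}, we show that tight shapes can be sorted without losing tightness.

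\begin{lem}\label{lem:safe}
Suppose that $\M$ has no $k$-obstruction, that row $s$ lies immediately below a row $l$ containing it, and that at least $\min(2,k-1)$ full rows lie below $s$. Then interchanging $s$ and $l$ creates no $k$-obstruction.
\end{lem}

\begin{proof}
Suppose that it creates an obstruction $\Ob$. Then $\Ob$ uses both rows, and within $\Ob$ the row $l$ is immediately below $s$ and strictly longer. Adjacent non-full rows of an obstruction are equal, so $l$ is full in $\Ob$.

If $s$ is outer in $\Ob$, it misses an inner column. In $\M$ it lies between two full rows of $\Ob$, so $\M$ contains (O1), a contradiction.

Thus $s$ is inner. In $\M$ it has one more full row of $\Ob$ above it, and one fewer below. As $\M$ has no obstruction, the number below is less than the number required of an inner row. By $(\ast)$, the required number is $1$ or $2$, and it is at most $\min(2,k-1)$. It follows that no other inner row of $\Ob$ lies below $s$, and that some full row $z$ of $\M$ below $s$ is not used in $\Ob$.

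Replace $l$ by $z$. The resulting subshape of $\M$ is a copy of $\Ob$, unless $\Ob$ has an outer row at the bottom and $z$ lies below it. In that case the outer row lies between two full rows and gives (O1). Either way we have a contradiction.
\end{proof}

\begin{lem}\label{lem:connect}
Any rearrangement that takes a $k$-tight intersection-free shape to another $k$-tight shape is a product of interchanges of adjacent rows or columns in which every intermediate shape is $k$-tight. For a permutation of the rows of a layer polyomino, row interchanges suffice.
\end{lem}

\begin{proof}
Adjacent equal rows or columns may be interchanged freely. So it is enough to reach the Ferrers diagram, or, for a layer polyomino, to sort the rows by row interchanges alone. If the shape contains no $k\times k$ square, all its rearrangements are tight. Otherwise, rows and columns with fewer than $k$ cells belong to no obstruction and can be moved at will. We may ignore them. What remains has at least $k$ full rows and $k$ full columns.

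Let $z$ be the second lowest full row if $k\ge3$, and the lowest full row if $k=2$. By Lemma~\ref{lem:safe}, the rows above $z$ can be sorted so that their lengths decrease upwards. By the half-turn of that lemma, the rows below $z$ can be sorted so that their lengths increase upwards. Now all columns are convex. If some row is not convex, sort the columns in the same way. We obtain a moon polyomino.

We finish as in~\cite{PY}. As long as the row lengths are not decreasing upwards, move the bottom row up to its place in the decreasing part. Only the moving row can be exceptional, so every intermediate shape is almost-moon and hence tight. Then, if needed, do the same with the columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Case (1) for a fixed $k$ was proved in Section~\ref{S:swap}. In case (2), compose these maps and their transposes along the sequence given by Lemma~\ref{lem:connect}.

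Now suppose that both shapes are tight for every $k$. Let $\Phi_k$ be the bijection, $\psi$ or $\phi$, between their $k$-free fillings, and let $\Phi_1$ match the two zero fillings. We use the complementary bijection principle~\cite{Gor}. Given $M$ with $\nec(M)=k-1\ge1$, apply $\Phi_k$. As long as the result is $(k-1)$-free, apply $\Phi_{k-1}^{-1}$ and then $\Phi_k$ again.

The maps are injective, and $M$ is not in the image of $\Phi_{k-1}^{-1}$, so no filling of $\M$ is visited twice. Only finitely many fillings have a given total, so the process ends, at a filling of $\N$ with $\nec=k-1$. The same process with all maps inverted retraces these steps. Every step preserves the required sums.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\noindent$\bullet$ \emph{The number of admissible row orders.}

Take $m\ge2$ right-justified rows of distinct lengths, all at least $3$, and insert them from longest to shortest. Once two or more rows are placed, call a slot between consecutive rows \emph{interior} if it lies above the second lowest row. By Corollary~\ref{cor:nine}(b), the final shape is tight for all $k$ exactly when, at every stage, the interior slots receive at most one of the later rows in total.

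Suppose that $j$ interior slots are still usable. The next row can go into one of the three non-interior slots, which raises $j$ by $1$. Or it can go into one of the $j$ usable slots, which resets $j$ to $0$. Initially there are two orders and $j=0$. So the number $t_m$ of admissible orders satisfies
\[
\sum_{m\ge2}t_mx^{m-2}=\frac{2}{1-3x}\left(1-\frac{3x^2}{(1-3x)^2}\right)^{-1}=\frac{2(1-3x)}{1-6x+6x^2}.
\]
Hence $t_m=(3+\sqrt3)^{m-2}+(3-\sqrt3)^{m-2}$, which begins $2,6,24,108,504$. By comparison, $2^{m-1}$ orders are moon. At most $m^22^{m-2}$ are almost-moon, since such an order arises by inserting one row into a moon order of the others.

\medskip
\noindent$\bullet$ \emph{Two exceptional rows.}

The counterexample in \cite[Section~5]{PY} is $[5]\times[5]$ without $(3,1)$ and $(4,1)$. It contains (O2) for $k=3$. Accordingly, it has $38$ $3$-free fillings with all sums equal to $1$, against $37$ for its almost-moon rearrangements. Its reflection in a horizontal line also has two exceptional rows, yet by Corollary~\ref{cor:nine}(b) it is tight for every $k$. Unlike the earlier families, the class of tight shapes is therefore not closed under reflection.

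\medskip
\noindent$\bullet$ \emph{What remains open.}

Row and column sums cannot both be prescribed for general 01-fillings, even in moon polyominoes~\cite{Rub}. Theorem~\ref{thm:ineq} and case (1) of Theorem~\ref{thm:bij} hold for arbitrary shapes, but our list of obstructions is complete only for intersection-free shapes. We do not have such a list in general, and we do not determine when two non-tight rearrangements happen to have equal counts. Finally, our proof of the inequalities is algebraic. Lemmas~\ref{lem:maps} and~\ref{lem:regular} give injections for shapes that are one interchange away from a tight shape. It would be interesting to have injections in all cases, especially in Corollary~\ref{cor:skew}.

\end{document}
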